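\documentclass[a4paper, 10pt]{article}
\title{Degree bounds for the generalized weights of convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lab}{\mathrm{lab}}

\begin{document}

\maketitle

\begin{abstract}
In 2022 Gorla and Salizzoni proved that the $r$-th generalized weight of an $(n,k,\delta)$ convolutional code of memory $\delta_1$ over $\F_q$ is attained by codewords of bounded degree. Their bound exceeds $q^{\delta_1kr}$, and they asked whether it can be sharpened. We show that, for all $n,k,r$ and all $\delta\geq1$, the best possible bound is $q^{\delta-1}$, up to a factor bounded in terms of $n$. For noncatastrophic codes we obtain the bound $n\delta(\delta_1+1)$, over every finite field. We also prove a bound $\delta^{O(1)}(q^{\delta-1}+r)$, valid for every length and rank. For $r=1$ the exact answer, over all lengths and ranks, is $(q^\delta-1)/(q-1)$. We show that no constant multiple of this number works for all $r$. For codes whose length is small compared with $q^\delta$, we determine the extra factor up to a power of a logarithm.
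\end{abstract}

\section{Introduction}

Generalized weights refine the minimum distance of a code. For linear block codes they go back to Helleseth, Kl\o ve, and Mykkeltveit~\cite{HKM} and to Wei~\cite{Wei}. Rosenthal and York extend them in~\cite{RY} to convolutional codes, viewed as vector spaces. In~\cite{GS}, Gorla and Salizzoni give a definition based on the module structure: the $r$-th generalized weight $d_r(\Cc)$ of a code $\Cc\subseteq\F_q[x]^n$ is the least size of the joint support of $r$ codewords which are linearly independent over $\F_q[x]$. Since $\Cc$ is infinite, computing $d_r(\Cc)$ requires knowing how far to search. We denote by $\lambda_r(\Cc)$ the least $L$ such that the minimum is attained by codewords of degree at most $L$.

For $r=1$, that is, for the free distance, estimating $\lambda_r(\Cc)$ is an old problem. Costello proves in~\cite{Cos} a bound for systematic codes which is quadratic in the memory, and conjectures a linear one. Miczo and Rudolph disprove the conjecture in~\cite{MR}. A recent account is given by Abreu, Rosenthal, and Schaller in~\cite[Section 4]{ARS}.

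For arbitrary $r$, Gorla and Salizzoni prove in~\cite[Theorem 4.8]{GS} that an $(n,k,\delta)$ code of memory $\delta_1$ satisfies
\begin{equation}\label{eq:GS}
\lambda_r(\Cc)\leq\big((r+2)q^{\delta_1kr}+1\big)\big(n(\delta_1+1)-k+r\big)+\delta_1.
\end{equation}
They shorten long runs of zeros by the pigeonhole principle, and they identify the main obstacle: shortening may make the codewords linearly dependent. They obtain better bounds for $\delta=0$ and for certain MDS codes, and ask in~\cite[Question 4.9]{GS} whether (\ref{eq:GS}) can be improved. We are not aware of any later improvement.

In this paper we answer their question and find the correct order of growth. Let $N_\delta=(q^\delta-1)/(q-1)$, and recall that $\delta\leq\delta_1k$. We prove that
\begin{equation}\label{eq:main}
\lambda_r(\Cc)\leq(\min\{r,\tau\}+1)N_\tau+(\delta-\tau)(d_r(\Cc)-1),
\end{equation}
where $\tau\leq\delta$ is the degree of the greatest common divisor of the full size minors of a generator matrix. Thus the exponent $\delta_1kr$ drops to at most $\delta-1$, and the exponential term disappears for noncatastrophic codes. The largest value of $\lambda_r$ on $(n,k,\delta)$ codes turns out to lie between $N_\delta/2k$ and $(2n+r+1)N_\delta$. By a different argument we remove the dependence on $n$ and $k$, at the price of a factor polynomial in $\delta$:
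\begin{equation}\label{eq:uniform}
\lambda_r(\Cc)\leq(\delta+1)^{O(1)}(N_\delta+r).
\end{equation}

One always has $\lambda_1(\Cc)\leq N_\delta$, and it is natural to hope that the same holds for every $r$. We show that this fails, even up to a constant factor. If $\rho=\min\{r,\delta\}\geq2$, there are codes with $\tau=\delta$ and
$$\lambda_r(\Cc)\geq c\,\frac{\rho}{\log^5\rho}\,N_\delta,$$
where $c>0$ is an absolute constant. So the first term of (\ref{eq:main}) is optimal up to a power of $\log\rho$. The second term is optimal up to an absolute constant.

Section 2 contains the notation and two lemmas from linear algebra, one of which lets us move parts of codewords in time without losing rank. In Section 3 we prove (\ref{eq:main}) and in Section 4 we prove (\ref{eq:uniform}). In Section 5 we construct the codes which give the lower bounds, and we state what remains open.

\section{Preliminaries}

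Let $K=\F_q(x)$ and let $N_d=(q^d-1)/(q-1)$ be the number of lines in $\F_q^d$. Then $N_0=0$ and $q^{d-1}\leq N_d<2q^{d-1}$ for $d\geq1$. All intervals are intervals of integers. Dimensions are taken over $\F_q$, while $\rk(U)$ is the dimension over $K$ of the $K$-span of a set $U\subseteq K^n$.

An $(n,k,\delta)$ \textbf{convolutional code} is a submodule $\Cc\subseteq\F_q[x]^n$ of rank $k\geq1$ such that the largest degree of a full size minor of a generator matrix is $\delta$. It has a row-reduced generator matrix, that is, one whose row degrees $\delta_1\geq\dots\geq\delta_k$ add up to $\delta$. The number $\delta_1$ is the \textbf{memory}. We write $c=\sum_tc[t]x^t$ with $c[t]\in\F_q^n$. The \textbf{support} of $c$ is the set of positions $(j,t)$ such that the $j$-th entry of $c[t]$ is nonzero, and we call $t$ the \textbf{time} of the position. The support of a set of vectors is the union of their supports.

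\begin{definition}
For $1\leq r\leq k$, the $r$-th \textbf{generalized weight} of $\Cc$ is
$$d_r(\Cc)=\min\{|\supp(U)|:U\subseteq\Cc,\ \rk(U)\geq r\}.$$
We let $\lambda_r(\Cc)$ be the least $L\geq0$ such that the minimum is attained by a set of codewords of degree at most $L$.
\end{definition}

This description of $d_r(\Cc)$ is~\cite[Lemma 3.6]{GS}. The rows of a row-reduced generator matrix show that $d_r(\Cc)\leq n(\delta_1+1)$.

Let $\Cb$ be the intersection of $\F_q[x]^n$ with the $K$-span of $\Cc$, and let
$$\tau=\dim(\Cb/\Cc).$$
The code $\Cc$ is \textbf{noncatastrophic} if and only if $\tau=0$, by~\cite[Proposition 3.1]{GS}. Generator matrices of $\Cc$ and $\Cb$ are related by $G=F\overline G$, where $F$ is square and $\deg\det F=\tau$. Hence $\Cb$ is a noncatastrophic $(n,k,\delta-\tau)$ code. The dual of a noncatastrophic code has the same degree as the code, and the double dual is the code itself, see~\cite{LPR}. Taking a row-reduced generator matrix of the dual, we get a matrix $H$ with entries of degree at most $\delta-\tau$ such that
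\begin{equation}\label{eq:H}
\Cb=\{c\in\F_q[x]^n:cH^T=0\}.
\end{equation}
If $k=n$, we take $H=0$.

We also use the trellis of a row-reduced generator matrix $G$, see~\cite{McE}. Let $\Sigma=\F_q^\delta$. The \textbf{state} of $c=uG$ at time $t$ is $s_t(c)=(u_i[t-j])_{1\leq i\leq k,\,1\leq j\leq\delta_i}\in\Sigma$. The triples $(s_t(c),c[t],s_{t+1}(c))$, for all $c$ and $t$, form a subspace $B\subseteq\Sigma\times\F_q^n\times\Sigma$, whose elements are the \textbf{branches}. A \textbf{path} on $[a,b)$ from $s_a$ to $s_b$ is a sequence $e$ of branches $(s_t,v_t,s_{t+1})$, $a\leq t<b$. Its \textbf{label} is $\lab(e)=\sum_tv_tx^t$. Since $G$ is row-reduced, $\deg(uG)=\max_i\{\deg(u_i)+\delta_i\}$. Therefore, taking labels is an isomorphism between the space of paths on $[0,L+1)$ from $0$ to $0$ and the space of codewords of degree at most $L$.

\begin{lemma}\label{lemma:period}
Let $g$ be an automorphism of a vector space of dimension $d\geq1$. Then $g^P=\gamma\cdot\mathrm{Id}$ for some $1\leq P\leq N_d$ and some $\gamma\in\F_q^*$.
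\end{lemma}

\begin{proof}
The algebra $\F_q[g]$ has dimension at most $d$. Hence two of its nonzero elements $g^0,g^1,\dots,g^{N_d}$ are proportional.
\end{proof}

The next lemma is our tool for preserving the rank.

\begin{lemma}\label{lemma:shift}
Let $E=E_1\oplus\dots\oplus E_m$ be a finite dimensional vector space, let $Z\subseteq E$ be a subspace of codimension at most $d$, and let $\pi:E\to K^n$ be an $\F_q$-linear map with $\rk(\pi(Z))\geq r$. For $y\in(K^*)^m$ and $e_i\in E_i$, let
$$\pi_y(e_1+\dots+e_m)=y_1\pi(e_1)+\dots+y_m\pi(e_m).$$
If $Y_1,\dots,Y_m\subseteq K^*$ have more than $\min\{r,d\}$ elements each, then $\rk(\pi_y(Z))\geq r$ for some $y\in Y_1\times\dots\times Y_m$.
\end{lemma}

\begin{proof}
We start from $y=(1,\dots,1)$ and change one entry at a time. Suppose that $\rk(\pi_y(Z))\geq r$ and fix $i$. The map $Z\to E/Z$ which sends a vector to the class of its $i$-th component has kernel
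$$(Z\cap E_i)\oplus\Big(Z\cap\bigoplus_{j\neq i}E_j\Big).$$
So $Z$ has a basis which consists of bases of these two summands and of at most $d$ further vectors. Choose $r$ vectors of this basis whose images under $\pi_y$ have a nonzero $r\times r$ minor, and regard this minor as a polynomial in $y_i$. A row coming from the first summand is $y_i$ times a constant row. A row coming from the second summand is constant. There are at most $\min\{r,d\}$ other rows, each of degree at most one. Hence the minor is a power of $y_i$ times a nonzero polynomial of degree at most $\min\{r,d\}$, and it does not vanish at some element of $Y_i$.
\end{proof}

\section{Degree bounds}

In this section we prove our main bound. As in the classical argument for the free distance, we split a support at its long gaps. The pieces need not be supports of codewords, but each of them can be moved by a multiple of one fixed period.

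\begin{theorem}\label{theorem:main}
Let $\Cc$ be an $(n,k,\delta)$ convolutional code and let $\tau=\dim(\Cb/\Cc)$. Then, for $1\leq r\leq k$,
$$\lambda_r(\Cc)\leq(\min\{r,\tau\}+1)N_\tau+(\delta-\tau)(d_r(\Cc)-1).$$
\end{theorem}

\begin{proof}
Write $\Cb/\Cc=T_0\oplus T_1$, where $x$ acts nilpotently on $T_0$ and invertibly on $T_1$, and let $\tau_i=\dim(T_i)$. The projection $\phi:\Cb\to T_1$ is $\F_q[x]$-linear and satisfies
$$x^{\tau_0}\ker\phi\subseteq\Cc\subseteq\ker\phi.$$
If $\tau_1>0$, by Lemma~\ref{lemma:period} there are $P\leq N_{\tau_1}$ and $\gamma\in\F_q^*$ such that $z=\gamma^{-1}x^P$ acts as the identity on $T_1$. If $\tau_1=0$, let $P=1$ and $z=x$. Let $\mu=\delta-\tau$ and $\rho=\min\{r,\tau_1\}$.

Let $U$ attain $d_r(\Cc)$ and let $S=\supp(U)$. List the times which occur in $S$ in increasing order, and break the list wherever two consecutive times differ by more than $\mu$. This gives a partition $S=S_1\cup\dots\cup S_m$. If $a_i$ is the first time in $S_i$, then all the times in $S_i$ are at most $a_i+\mu(d_r(\Cc)-1)$.

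Let $E_i$ be the space of elements of $\Cb$ supported in $S_i$. For $c\in U$, write $c=c_1+\dots+c_m$ with $c_i$ supported in $S_i$. With $H$ as in (\ref{eq:H}), the vectors $c_iH^T$ involve disjoint sets of powers of $x$ and add up to zero. So each of them is zero and $c_i\in E_i$. Therefore $U$ is contained in
$$Z=(E_1\oplus\dots\oplus E_m)\cap\ker\phi,$$
which has codimension at most $\tau_1$ in $E_1\oplus\dots\oplus E_m$. Let $\pi$ be the inclusion in $K^n$ and let $b_i=\lfloor a_i/P\rfloor$. By Lemma~\ref{lemma:shift} there are $y_i=z^{j_i-b_i}$, with $0\leq j_i\leq\rho$, such that $\rk(\pi_y(Z))\geq r$.

Each $e\in E_i$ has the form $e=z^{b_i}e'$ with $e'\in\Cb$. Hence $y_ie=z^{j_i}e'$ belongs to $\Cb$, has the same image as $e$ under $\phi$, and has degree at most $(\rho+1)P-1+\mu(d_r(\Cc)-1)$. It follows that $x^{\tau_0}\pi_y(Z)$ is a subset of $\Cc$ of rank at least $r$. Its support is contained in a union of one translate of each $S_i$, so it attains $d_r(\Cc)$. We have shown that
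$$\lambda_r(\Cc)\leq\tau_0+(\rho+1)P-1+\mu(d_r(\Cc)-1).$$
If $\tau_1=0$, then $\tau_0+(\rho+1)P-1=\tau\leq N_\tau$. If $\tau_1>0$, then $\tau_0+P\leq\tau_0+N_{\tau_1}\leq N_\tau$. The statement follows in both cases.
\end{proof}

\begin{corollary}\label{corollary:main}
Let $\Cc$ be an $(n,k,\delta)$ convolutional code of memory $\delta_1$ and let $1\leq r\leq k$.
\begin{enumerate}
\item If $\Cc$ is noncatastrophic, then $\lambda_r(\Cc)\leq\delta(d_r(\Cc)-1)\leq n\delta(\delta_1+1)$.
\item In general, $\lambda_r(\Cc)\leq(\min\{r,\delta\}+1)N_\delta+n\delta(\delta_1+1)\leq(2n+r+1)N_\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{theorem:main}, the bound $d_r(\Cc)\leq n(\delta_1+1)$, and the inequalities $\delta(\delta+1)\leq2(2^\delta-1)\leq2N_\delta$.
\end{proof}

For the free distance there is a bound which involves neither $n$ nor $k$. It follows from the familiar fact that a shortest path does not visit a state twice.

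\begin{proposition}\label{proposition:free}
Every $(n,k,\delta)$ convolutional code satisfies $\lambda_1(\Cc)\leq N_\delta$.
\end{proposition}

\begin{proof}
Let $c$ be a nonzero codeword of minimum weight and of degree $L=\lambda_1(\Cc)$, and let $s_t=s_t(c)$. Suppose that $s_t=\gamma s_{t'}$ for some $0\leq t<t'\leq L$ and $\gamma\in\F_q^*$. Follow the path of $c$ on $[0,t)$ by $\gamma$ times its path on $[t',L+1)$. This gives a nonzero codeword of smaller degree and no larger weight, a contradiction. Since $s_0=0$, the states $s_1,\dots,s_L$ are nonzero and span distinct lines of $\Sigma$.
\end{proof}

\section{Codes of arbitrary length}

The second term in Theorem~\ref{theorem:main} may grow with $n$. Moreover, the proof of Proposition~\ref{proposition:free} does not extend to $r\geq2$, since the states of different codewords repeat at different times. In this section we prove a bound which is uniform in $n$ and $k$ for every $r$. We have made no attempt to optimize the exponent.

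\begin{theorem}\label{theorem:uniform}
Let $\Cc$ be an $(n,k,\delta)$ convolutional code. Then, for $1\leq r\leq k$,
$$\lambda_r(\Cc)\leq4\delta^2(\delta+1)^{136}(N_\delta+r).$$
\end{theorem}

In the previous section, the pieces of a support were joined by runs of zeros. Here we join them by periodic paths, which may have positive weight, and we pay for these paths by discarding the pieces which are not needed.

By Theorem~\ref{theorem:main} we may assume that $\delta\geq1$. For the rest of the section, let $L=\lambda_r(\Cc)$ and let $S$ be the support of a set of codewords of degree at most $L$ which attains $d_r(\Cc)$. Let $U$ be the space of all codewords supported in $S$, which we identify with a space of paths on $[0,L+1)$. Let $W_t=s_t(U)$, so that $W_0=W_{L+1}=0$. Let $U_{<t}$ and $U_{\geq t}$ be the spaces of paths in $U$ which are zero on $[t,L+1)$ and on $[0,t)$, respectively, and let $r_t=\dim(U_{<t})$. The sequence $r_t$ is nondecreasing.

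We measure support and degree together. For $A\subseteq\{1,\dots,n\}$ and for an interval $I\subseteq[0,L+1)$, let
$$\|A\|=|A|+\frac1{L+1},\qquad S_t=\{j:(j,t)\in S\},\qquad w(I)=\sum_{t\in I}\|S_t\|.$$
The function $\|\cdot\|$ is positive and subadditive.

\begin{lemma}\label{lemma:optimal}
The following hold.
\begin{enumerate}
\item $\dim(U)=\rk(U)=r$.
\item $\dim(U_{\geq t})=r-\dim(W_t)-r_t$ for $0\leq t\leq L+1$.
\item $W_t\neq0$ for $1\leq t\leq L$.
\item Let $A_0,\dots,A_{L'}\subseteq\{1,\dots,n\}$. If the codewords supported in $\bigcup_t(A_t\times\{t\})$ have rank at least $r$, then $\sum_t\|A_t\|\geq w([0,L+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Gaussian elimination, $U$ has a basis in which every vector has a position outside the supports of the others. Some $r$ of these vectors have rank $r$. If $\dim(U)>r$, their support is smaller than $S$, a contradiction.

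2. If $u\in U$ and $s_t(u)=0$, then the parts of $u$ before and after time $t$ are paths from $0$ to $0$, whose labels are supported in $S$. So the kernel of $s_t$ on $U$ is $U_{<t}\oplus U_{\geq t}$.

3. If $W_t=0$, then $U_{<t}\cup x^{-1}U_{\geq t}$ is a set of codewords of rank $r$ and of degree at most $L-1$, whose support has size at most $|S|$. This contradicts the definition of $L$.

4. We have $w([0,L+1))=d_r(\Cc)+1$. Either $\sum_t|A_t|\geq d_r(\Cc)+1$, or $\sum_t|A_t|=d_r(\Cc)$ and $L'\geq L$.
\end{proof}

\begin{definition}
For $A\subseteq\{1,\dots,n\}$ and a subspace $V\subseteq\Sigma$, let $B(A,V)$ be the space of branches $(s,v,s')$ such that $s,s'\in V$ and $v$ is zero outside $A$. We say that $A$ \textbf{carries} $V$ if both projections $B(A,V)\to V$ are surjective.
\end{definition}

The next lemma is the core of the proof. It says that, in a stretch of time where $U$ often returns to a space carried by a small set, most of the pieces are light.

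\begin{lemma}\label{lemma:window}
Suppose that $A$ carries a space $V$ of dimension $d\geq1$. Let $0\leq t_0<\dots<t_m\leq L+1$ be times with $W_{t_i}\subseteq V$, such that the intervals $I_i=[t_{i-1},t_i)$, $1\leq i\leq m$, have length at most $\ell$. Then there is a set $M\subseteq\{1,\dots,m\}$ with $|M|\leq r_{t_m}-r_{t_0}+2d$ and
$$\sum_{i\in\{1,\dots,m\}\setminus M}w(I_i)\leq\|A\|\,\big(\ell+(d+1)N_d\big).$$
\end{lemma}

\begin{proof}
The kernels of the two projections $B(A,V)\to V$ have the same dimension, so they have a common complement. This yields an automorphism $g$ of $V$ and a linear map $\beta:V\to\F_q^n$ such that $(s,\beta(s),gs)\in B(A,V)$ for all $s\in V$. Let $g^P=\gamma\cdot\mathrm{Id}$ as in Lemma~\ref{lemma:period}, and let $h=\ell+(d+1)P$. For $s\in V$, the series $\theta(s)=\sum_{j\geq0}\beta(g^js)x^j$ belongs to $K^n$. For a path $e$ on $[a,b)\subseteq\Z$ from $s\in V$ to $s'\in V$, let
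$$\phi(e)=g^{-b}s'-g^{-a}s\in V,\qquad\pi(e)=\lab(e)-x^a\theta(s)+x^b\theta(s')\in K^n.$$
Both maps are linear, and additive under concatenation. Translating $e$ by $jP$ and multiplying it by $\gamma^j$ leaves $\phi(e)$ unchanged and multiplies $\pi(e)$ by $(\gamma x^P)^j$.

\medskip
\emph{Joining paths.} Let $e_1,e_2,\dots$ be finitely many such paths with $\sum_i\phi(e_i)=0$, and suppose that every endpoint with a nonzero state occurs at a time in $[0,h]$. We claim that, by adding to $\sum_ie_i$ branches of $B(A,V)$ at the times in $[0,h)$, one obtains a path from $0$ to $0$ with label $\sum_i\pi(e_i)$. Here all paths are extended by zero branches.

Define the defect at time $t$ of a sequence of branches as the final state of the branch at time $t-1$ minus the initial state of the branch at time $t$. A path $e$ as above has defect $-s$ at $a$ and $s'$ at $b$. For $t\in[0,h]$, let $R(t,s)$ be the path on $[t,h)$ which starts at $s$ and consists of the branches $(g^js,\beta(g^js),g^{j+1}s)$. Let $R(t,0)=0$ for all $t$. Then $R(t,s)$ has defect $-s$ at $t$ and $g^{h-t}s$ at $h$, and its label is $x^t\theta(s)-x^h\theta(g^{h-t}s)$. Hence the only defect of $e-R(a,s)+R(b,s')$ is $g^h\phi(e)$, at time $h$, and its label is $\pi(e)-x^h\theta(g^h\phi(e))$. Summing over the $e_i$ proves the claim.

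\medskip
\emph{Selecting the pieces.} Let $I_0=[0,t_0)$ and $I_{m+1}=[t_m,L+1)$. For $0\leq i\leq m+1$, let $E_i$ be the space of restrictions to $I_i$ of the paths in $U$. Extend $\phi$ and $\pi$ linearly to $E=\bigoplus_iE_i$. For $M\subseteq\{1,\dots,m\}$, let
$$E_M=E_0\oplus E_{m+1}\oplus\bigoplus_{i\in M}E_i,\qquad Z_M=E_M\cap\ker\phi.$$
Cutting $u\in U$ into its pieces gives an element of $\ker\phi$, which $\pi$ maps to $u$. So $\rk(\pi(\ker\phi))\geq r$. For the same reason $\pi(Z_\emptyset)\supseteq U_{<t_0}\oplus U_{\geq t_m}$, which has rank at least $r-(r_{t_m}-r_{t_0}+d)$ by Lemma~\ref{lemma:optimal}.

Choose $M_0$ with $|M_0|\leq d$ and $\phi(E_{M_0})=\phi(E)$. Then $\ker\phi$ is the sum of the spaces $Z_{M_0\cup\{i\}}$. As long as the rank of the image under $\pi$ is less than $r$, we can therefore increase it by adding one index. After at most $r_{t_m}-r_{t_0}+d$ steps we reach a set $M$ of the required size with $\rk(\pi(Z_M))\geq r$.

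\medskip
\emph{Moving the pieces.} Mark the right endpoint of $I_0$, and the left endpoint of $I_i$ for $i\in M\cup\{m+1\}$. For each of these intervals, there are $d+1$ translations by a multiple of $P$ which move the marked point into $[0,(d+1)P)$. Apply Lemma~\ref{lemma:shift} to $Z_M\subseteq E_M$, with the corresponding powers of $\gamma x^P$ as the sets $Y_i$. We obtain one translation for each interval, such that the translated and rescaled elements of $Z_M$ still lie in the kernel of $\phi$ and still have rank at least $r$ under $\pi$.

All their endpoints with a nonzero state now lie in $[0,h]$. By the claim, their images under $\pi$ are labels of paths from $0$ to $0$. These paths are defined on the union of $[0,h)$ and of the translated intervals, and this union is an interval. At each of its times, the labels are supported in the union of the sets $S_t$ which were moved there and, for the times in $[0,h)$, of $A$. Translate this interval so that it starts at $0$. By Lemma~\ref{lemma:optimal} and subadditivity,
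$$w([0,L+1))\leq h\|A\|+w(I_0)+w(I_{m+1})+\sum_{i\in M}w(I_i).$$
Since $P\leq N_d$, the statement follows.
\end{proof}

We now look for spaces which are carried by small sets. We use a discrete Hardy--Littlewood maximal function. For $1\leq t\leq L$, let
$$w^*(t)=\max\left\{\frac{w([a,b))}{b-a}:0\leq a<t<b\leq L+1,\ b-a\leq\delta+1\right\}.$$

\begin{lemma}\label{lemma:extend}
Suppose that $A$ carries $V$ and that $W_t\not\subseteq V$. Then there are a space $V'\supsetneq V$ and a nonempty interval $I$ such that $A\cup\bigcup_{j\in I}S_j$ carries $V'$ and
$$w(I)\leq2w^*(t)(\dim(V')-\dim(V)).$$
\end{lemma}

\begin{proof}
Choose $u\in U$ with $s_t(u)\notin V$ and write $s_j=s_j(u)$. Choose a maximal interval $I=[a,b)$ with $a<t<b$ such that $s_{a+1},\dots,s_{b-1}$ are linearly independent modulo $V$. Let $V'=V+\langle s_{a+1},\dots,s_{b-1}\rangle$. By maximality $s_a,s_b\in V'$. So each of $s_{a+1},\dots,s_{b-1}$ is the initial state of one branch of $u$ on $I$ and the final state of another, and all the states of these branches are in $V'$. This proves that $A\cup\bigcup_{j\in I}S_j$ carries $V'$. Finally, $b-a=\dim(V')-\dim(V)+1$ is at most $\delta+1$ and at most $2(\dim(V')-\dim(V))$.
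\end{proof}

Define subspaces $V_i\supseteq V_{i+1}$ of $\Sigma$, for $i\in\Z$, by descending induction. If $2^{-i}<w^*(t)$ for all $t$, let $V_i=0$, which is carried by the empty set. Otherwise, start from $V_{i+1}$ and apply Lemma~\ref{lemma:extend} repeatedly, at times $t$ with $w^*(t)\leq2^{-i}$, until the space contains $W_t$ for all such $t$. Let
$$\Delta_i=\dim(V_i)-\dim(V_{i+1}),\qquad\Gamma_i=\sum_{j\geq i}2^{i-j}\Delta_j,\qquad\kappa_i=1+\delta-\dim(V_i),\qquad\omega_i=\frac{\Gamma_i}{\kappa_i}.$$
By construction, if $V_i\neq0$, then $V_i$ is carried by a set $A$ with
\begin{equation}\label{eq:cost}
\|A\|\leq2\sum_{j\geq i}2^{-j}\Delta_j=2^{1-i}\Gamma_i.
\end{equation}
We keep track of the times which $V_i$ misses, by setting
$$X_i=\{t\in[1,L]:W_t\not\subseteq V_i\},\qquad F_i=|X_i|+4\delta^2(N_\delta+r).$$
The sets $X_i$ increase with $i$, and $w^*(t)>2^{-i}$ for $t\in X_i$.

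\begin{lemma}\label{lemma:growth}
If $i<j$, then $F_j\leq(1+17\cdot2^{j-i}\omega_i)F_i$.
\end{lemma}

\begin{proof}
We may assume that $V_j\neq V_i$. Then $d=\dim(V_i)\geq1$, $\kappa_i\leq\delta$, and $\Gamma=2^{j-i}\Gamma_i\geq2$. The times in $[0,L+1]\setminus X_i$ cut $[0,L+1)$ into pieces. Fix a positive integer $\Lambda$, call a piece long if it contains more than $\Lambda$ elements of $X_i$, and let $\nu=\nu(\Lambda)$ be the number of long pieces. The other pieces have length at most $\Lambda+1$ and form at most $\nu+1$ runs of consecutive pieces. Apply Lemma~\ref{lemma:window} to each run, with $V=V_i$. Call a piece protected if it is long or if it belongs to one of the resulting sets $M$. The differences $r_{t_m}-r_{t_0}$ add up to at most $r$, so at most $r+3\delta(\nu+1)$ pieces are protected. By (\ref{eq:cost}), the sum of $w$ over the unprotected pieces is at most
$$\Omega=2^{1-i}\Gamma_i(\nu+1)\big(\Lambda+1+(\delta+1)N_d\big).$$

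For each $t\in X_j\setminus X_i$ there is an interval $J_t$ with $t\in J_t\subseteq[t-\delta,t+\delta)$ and $w(J_t)>2^{-j}|J_t|$. Since $t$ is an endpoint of the pieces next to it, $J_t$ can meet a piece $[p,p')$ only if $p-\delta<t\leq p$ or $p'\leq t<p'+\delta$. So each protected piece meets $J_t$ for at most $2\delta$ values of $t$. Consider the intervals $J_t$ which meet no protected piece. A minimal subfamily with the same union covers each point at most twice, hence this union has at most $2^{j+1}\Omega$ elements. Therefore
\begin{equation*}
\begin{split}
F_j-F_i&\leq2\delta r+6\delta^2(\nu+1)+4\Gamma(\nu+1)\big(\Lambda+1+(\delta+1)N_d\big)\\
&\leq\Gamma\delta r+4\Gamma(\nu+1)(\Lambda+Q),
\end{split}
\end{equation*}
where $Q=4\delta^2N_d$.

We choose $\Lambda$ among the $\kappa_i$ numbers $Q,2Q,\dots,2^{\delta-d}Q$. As $2^{\delta-d}N_d\leq N_\delta$, their sum is at most $8\delta^2N_\delta$. A piece with $a$ elements of $X_i$ is long only for the values $\Lambda<a$, whose sum is at most $2a$. Hence
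$$\sum_\Lambda(\nu(\Lambda)+1)\Lambda\leq2|X_i|+8\delta^2N_\delta\leq2F_i,$$
and one of these values satisfies $(\nu+1)(\Lambda+Q)\leq4F_i/\kappa_i$. Since also $\delta r\leq F_i/\kappa_i$, we obtain $F_j-F_i\leq17\Gamma F_i/\kappa_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:uniform}]
Let $\Psi_i=\kappa_i+\Gamma_i$. Since $\Gamma_i\leq\dim(V_i)$, we have $1\leq\Psi_i\leq\delta+1$. From $\kappa_i=\kappa_{i-1}+\Delta_{i-1}$ and $\Gamma_{i-1}=\Delta_{i-1}+\Gamma_i/2$ we get $\Psi_{i-1}=\kappa_i+\Gamma_i/2$. Therefore
$$\frac{\Psi_i}{\Psi_{i-1}}=1+\frac{\omega_i}{2+\omega_i}\geq1+\frac{\min\{\omega_i,1\}}3\geq\exp\left(\frac{\min\{\omega_i,1\}}4\right),$$
and so $\sum_{i\in\Z}\min\{\omega_i,1\}\leq4\ln(\delta+1)$.

The set $\{i:\omega_i\leq1\}$ contains every $i$ with $|i|$ large enough. If $i<j$ are consecutive elements of this set, then Lemma~\ref{lemma:growth} gives $F_j/F_i\leq2^{j-i-1}(1+34\omega_i)$. As $\omega_l>1$ for $i<l<j$, it follows that
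$$\ln(F_j/F_i)\leq34\sum_{i\leq l<j}\min\{\omega_l,1\}.$$
Summing, $F_j\leq(\delta+1)^{136}F_i$ for $i\ll0\ll j$. For such indices $X_i=\emptyset$, while $X_j=[1,L]$ by Lemma~\ref{lemma:optimal}. Hence $L\leq F_j\leq4\delta^2(\delta+1)^{136}(N_\delta+r)$.
\end{proof}

\section{Lower bounds}

In this section we show that the previous bounds are close to optimal. Let $\delta\geq1$, let $N=N_\delta$, and let $\alpha$ be a primitive element of $\F_{q^\delta}$. Then $\alpha^t\in\F_q$ if and only if $N\mid t$. In particular, a binomial which vanishes at $\alpha$ has degree at least $N$. This fact is well known in the study of sparse multiples of polynomials, see e.g.~\cite{GRT}, and our first construction extends it to all ranks.

\begin{proposition}\label{proposition:lower}
For all $1\leq r\leq k\leq n$ there is an $(n,k,\delta)$ code with $\lambda_r(\Cc)\geq N_\delta/2k$. If $r=k$, there is one with $\lambda_r(\Cc)\geq N_\delta$.
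\end{proposition}

\begin{proof}
By appending zero coordinates, we may assume that $n=k$. Let $b=\lfloor N/k\rfloor$ and
$$\Cc=\Big\{(c_1,\dots,c_k)\in\F_q[x]^k:\sum_{j=1}^k\alpha^{jb}c_j(\alpha)=0\Big\}.$$
Since $\F_q[x]^k/\Cc\cong\F_{q^\delta}$, this is a $(k,k,\delta)$ code. The codewords supported in a set $S$ form a space of dimension $|S|-\dim\langle\alpha^{jb+t}:(j,t)\in S\rangle$. Hence $d_r(\Cc)\geq r+1$. Let $e_1,\dots,e_k$ be the standard basis. The codewords $(x^N-\alpha^N)e_k$ and $x^{(k-j)b}e_j-e_k$, for $j<k$, have rank $k$, and any $r$ of them have a support of size $r+1$. So $d_r(\Cc)=r+1$, and $jb+t$ is constant modulo $N$ on every support which attains it.

Two positions of such a support have times which differ by at least $b$, and by at least $N$ if they belong to the same coordinate. Therefore $\lambda_r(\Cc)\geq rb$ and $\lambda_k(\Cc)\geq N$. If $N\geq k$, then $b\geq N/2k$ and we are done. If $N<k$, use instead the code defined by $x^\delta\mid c_1+\dots+c_k$. It has $d_r=r$, and a support which attains $d_r$ contains the support of a codeword of weight one. Hence $\lambda_r\geq\delta>N/2k$.
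\end{proof}

Combining this with Corollary~\ref{corollary:main}, Proposition~\ref{proposition:free}, and Theorem~\ref{theorem:uniform}, we obtain the order of growth.

\begin{corollary}\label{corollary:order}
Fix $q$, $\delta\geq1$, and $r\geq1$.
\begin{enumerate}
\item For $n\geq k\geq r$, the maximum of $\lambda_r$ over all $(n,k,\delta)$ codes lies between $N_\delta/2k$ and $(2n+r+1)N_\delta$.
\item The maximum of $\lambda_1$ over all codes of degree $\delta$ is $N_\delta$.
\item If $r\leq N_\delta$, the maximum of $\lambda_r$ over all codes of degree $\delta$ and rank at least $r$ lies between $N_\delta$ and $8(\delta+1)^{138}N_\delta$.
\end{enumerate}
\end{corollary}

Next we show that the factor $\min\{r,\tau\}$ in Theorem~\ref{theorem:main}, which comes from Lemma~\ref{lemma:shift}, is not an artifact of the proof. We need to cover a box of lattice points by few hyperplanes through the origin with small coefficients. The problem without the restriction on the coefficients is studied in~\cite{BHPT}.

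\begin{lemma}\label{lemma:cover}
For every integer $s\geq2$ there are $h=O(\log s)$ and a list of $\ell=O(s\log^3s)$ pairs $(J,J')$ of distinct $h$-subsets of $\{1,\dots,2h\}$ with the following property. For every $\epsilon\in[-s,s]^{2h}$, some pair in the list satisfies $\sum_{j\in J}\epsilon_j=\sum_{j\in J'}\epsilon_j$.
\end{lemma}

\begin{proof}
Let $h\geq1$ be the least integer with $\binom{2h}h\geq4hs+2$, and fix $\epsilon$. The sum of $\epsilon$ over an $h$-subset takes at most $2hs+1$ values. So two independent uniformly random $h$-subsets have the same sum with probability at least $1/(2hs+1)$, and they coincide with at most half of this probability. Hence a uniformly random pair of distinct subsets has equal sums with probability at least $1/(4hs+2)$. Take $\ell$ independent such pairs, where $\ell$ is the least integer larger than $2h(4hs+2)\ln(2s+1)$. All of them fail with probability less than $(2s+1)^{-2h}$. A union bound over $\epsilon$ concludes the proof.
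\end{proof}

\begin{theorem}\label{theorem:lower}
There is an absolute constant $c>0$ with the following property. For all $q,r,\delta$ with $\rho=\min\{r,\delta\}\geq2$, there is an $(n,r,\delta)$ code $\Cc$ with $n=r+O(\rho^3)$, $\tau=\delta$, and
$$\lambda_r(\Cc)\geq c\,\frac{\rho}{\log^5\rho}\,N_\delta.$$
\end{theorem}

\begin{proof}
Let $s,h,\ell$ be as in Lemma~\ref{lemma:cover}, and let $p=(2h+2)\ell$ and $k=(2h+3)p=O(s\log^5s)$. Assuming that $k\leq\rho$, we construct a code $\Cc$ of rank $k$ and length $O(k^3)$ with $\tau=\delta$ and $\lambda_k(\Cc)>sN$.

This suffices. In fact, a subset of rank $r$ of $\Cc\oplus\F_q[x]^{r-k}$ projects to a subset of rank $k$ of $\Cc$ and uses each of the new coordinates. Hence the direct sum has $d_r=d_k(\Cc)+r-k$ and $\lambda_r\geq\lambda_k(\Cc)$. For large $\rho$ we can take $s$ of order $\rho/\log^5\rho$, and for bounded $\rho$ we use Proposition~\ref{proposition:lower} with $n=k=r$.

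\medskip
\emph{The code.} Let $\Aa=\{1\}\cup\{0,2,4,\dots,4h\}$. Split $[0,p)$ into $\ell$ blocks of $2h+2$ consecutive integers, one for each pair $(J,J')$ in the list. Let $\sigma$ be the permutation which acts on the block starting at $v_0$ as the cycle
$$v_0\to v_0+2\to\dots\to v_0+2h\to v_0+2h+1\to v_0+2h-1\to\dots\to v_0+1\to v_0.$$
To each $v$ in this block we assign a pair $(a(v),b(v))\in\Aa^2$ with $b(v)-a(v)=\sigma(v)-v$. The $h$ steps of size $2$ receive the pairs $(2j-2,2j)$ for $j\in J$. The $h$ steps of size $-2$ receive the pairs $(2j,2j-2)$ for $j\in J'$. The steps of size $1$ and $-1$ receive $(0,1)$ and $(1,0)$.

Write the elements of $\F_q[x]^k$ as $(f,z)$, where $f=(f_a)_{a\in\Aa}$, and where $z$ and each $f_a$ belong to $\F_q[x]^p$, with entries indexed by $v\in[0,p)$. Let $\mathcal M$ be the kernel of the surjective map
$$\Phi:\F_q[x]^k\to\F_{q^\delta},\qquad\Phi(f,z)=\sum_{a,v}\alpha^{v-a}f_{a,v}(\alpha)+\sum_v\alpha^{v-a(v)}z_v(\alpha).$$
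Let $m=2p+1$. Since $p\geq4$, we can choose distinct linear forms $\psi_1,\dots,\psi_m$ on $\F_q^p$. Let $\Cc$ be the image of $\mathcal M$ under the injective map whose coordinates are
\begin{itemize}
\item[(i)] all the $f_{a,v}$ and all the $f_{a,v}+f_{a,v+1}$, each repeated $2mp+1$ times,
\item[(ii)] $z_v+\psi_i(f_{a(v)}+f_{b(v)})$, for $v\in[0,p)$ and $1\leq i\leq m$.
\end{itemize}
This map has constant coefficients, so $\Cb$ is the image of $\F_q[x]^k$ and has degree $0$. Hence $\Cc$ has rank $k$, degree $\delta$, and $\tau=\delta$. Its length is $n_1+mp=O(k^3)$, where $n_1$ is the number of coordinates of type (i). We identify $\mathcal M$ with $\Cc$.

\medskip
\emph{A family of subspaces.} Call a tuple $t=(t_a)_{a\in\Aa}$ of nonnegative integers aligned if $t_a\equiv a+t_*\pmod N$ for some $t_*$ and all $a$. Its entries are then distinct, because $N\geq2\delta-1>4h$. For an aligned $t$, let $U(t)$ be the space of all $(f,z)\in\mathcal M$ with $f_a\in x^{t_a}\F_q^p$ and $z_v\in\langle x^{t_{a(v)}},x^{t_{b(v)}}\rangle$. Its support has size at most $n_1+2mp$. Let $D_j=t_{2j}-t_{2j-2}$ for $1\leq j\leq2h$. We claim that
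\begin{equation}\label{eq:rank}
\rk(U(t))=k\quad\Longleftrightarrow\quad\sum_{j\in J}D_j\neq\sum_{j\in J'}D_j\ \text{ for every pair }(J,J')\text{ in the list}.
\end{equation}
Let $y_a$ be the scalar multiple of $x^{t_a}$ with $y_a(\alpha)=\alpha^{a+t_*}$. Write $f_{a,v}=\xi_{a,v}y_a$ and $z_v=\eta_vy_{a(v)}+\zeta_vy_{b(v)}$, with $\xi_{a,v},\eta_v,\zeta_v\in\F_q$. Then
$$\alpha^{-t_*}\Phi(f,z)=\sum_{a,v}\xi_{a,v}\alpha^v+\sum_v\eta_v\alpha^v+\sum_v\zeta_v\alpha^{\sigma(v)}.$$
Since $p<\delta$, on $U(t)$ the coefficients $\xi$ and $\zeta$ are arbitrary and they determine $\eta$. So $U(t)$ has rank $k$ if and only if its subspace $\xi=0$ has rank $p$. The $z$-components of a basis of this subspace are $y_{b(v)}e_v-y_{a(\sigma(v))}e_{\sigma(v)}$, for $v\in[0,p)$. Their determinant is the product over the blocks of
$$\prod_vy_{b(v)}-\prod_vy_{a(v)},$$
where $v$ runs over the block. These two monomials take the same nonzero value at $\alpha$, as $\sum_v(b(v)-a(v))=0$. So they are equal if and only if they have the same degree. The difference of their degrees is $\sum_{j\in J}D_j-\sum_{j\in J'}D_j$, which proves (\ref{eq:rank}).

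The aligned tuple with $t_0=0$, $t_1=1$, and $D_j=2+2^jN$ satisfies the right hand side of (\ref{eq:rank}). Hence $d_k(\Cc)\leq n_1+2mp$.

\medskip
\emph{Every optimal subspace lies in some $U(t)$.} Let $U$ be a subspace which attains $d_k(\Cc)$. Since $U$ has rank $k$, no coordinate of type (i) vanishes on it. These coordinates are repeated more than $2mp$ times, so each of them occupies exactly one position. Because the sums $f_{a,v}+f_{a,v+1}$ are among them, there are times $t_a$ such that $f_a\in x^{t_a}\F_q^p$ for all $(f,z)\in U$. Moreover, the map $(f,z)\mapsto(f_a[t_a])_{a\in\Aa}$ from $U$ to $\F_q^{p|\Aa|}$ is surjective, again because $U$ has rank $k$.

Let $T_v$ consist of $t_{a(v)}$, of $t_{b(v)}$, and of the times at which $z_v$ has a nonzero coefficient for some element of $U$. Consider the $m$ coordinates of type (ii) associated with $v$. At the times $t_{a(v)}$ and $t_{b(v)}$ they give $m$ distinct linear forms on $U$, by the surjectivity above, so at most one of them is zero. At the other times of $T_v$ none of them is zero. Hence $m\sum_v|T_v|-2p\leq2mp$, and so $\sum_v|T_v|\leq2p$.

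Let $E$ be the space of all $(f,z)$ with $f_a\in x^{t_a}\F_q^p$ and $z_v\in\langle x^t:t\in T_v\rangle$. It has dimension $k-p+\sum_v|T_v|$, and $\Phi$ vanishes on its subspace $U$, whose dimension is at least $k$. Therefore
$$\dim(\Phi(E))\leq\sum_v|T_v|-p\leq p.$$
On the other hand, $\Phi(E)$ contains $\alpha^{t_a-a}V$ for every $a$, where $V=\langle1,\alpha,\dots,\alpha^{p-1}\rangle$. So all the spaces $\alpha^{t_a-a}V$ coincide.

Now $\vartheta V=V$ implies $\vartheta\in\F_q$. In fact, $\vartheta\in V$ is a polynomial in $\alpha$ of some degree $j<p$. If $j\geq1$, then $\vartheta\alpha^{p-j}$ is a polynomial in $\alpha$ of degree $p<\delta$, which is not in $V$. It follows that $t$ is aligned. In particular $t_{a(v)}\neq t_{b(v)}$, so $\sum_v|T_v|\leq2p$ forces $T_v=\{t_{a(v)},t_{b(v)}\}$ for all $v$. Thus $U\subseteq U(t)$ and $\rk(U(t))=k$.

\medskip
\emph{Conclusion.} Write $D_j=2+\epsilon_jN$ with $\epsilon_j\in\Z$. If all the codewords in $U$ have degree at most $sN$, then $|D_j|\leq sN$. As $N>2$, this gives $|\epsilon_j|\leq s$ for all $j$. By Lemma~\ref{lemma:cover}, some pair in the list violates the right hand side of (\ref{eq:rank}), a contradiction. Hence $\lambda_k(\Cc)>sN$.
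\end{proof}

For the codes in Theorem~\ref{theorem:lower}, Theorem~\ref{theorem:main} gives $\lambda_r(\Cc)\leq(\rho+1)N_\delta$. So its first term is optimal up to a factor $O(\log^5\rho)$, over every finite field. Superlinear growth for noncatastrophic codes goes back to~\cite{MR}. The next example shows that the second term is optimal up to an absolute constant.

\begin{example}
Let $m\geq1$, $n\geq6m$, and $P=m(n-3m)$. Let $q\geq n$ be a prime power with $P\mid q-1$, let $\eta\in\F_q^*$ have order $P$, and let $\mu_1,\dots,\mu_n\in\F_q$ be distinct. Let
$$f=(x^m-1)(x^m-\eta),\qquad h_j=\sum_{i=0}^{m-1}\mu_j^ix^i,\qquad\Cc=\langle(1,fh_1,\dots,fh_n)\rangle_{\F_q[x]}.$$
Then $\Cc$ is a noncatastrophic $(n+1,1,3m-1)$ code. The codeword $u(1,fh_1,\dots,fh_n)$ with $uf=x^{mP}-1$ has weight less than $P+2mn=3m(n-m)$, since $u$ is a polynomial of degree $P-2$ in $x^m$.

Consider now a nonzero codeword of degree less than $mP$, and write $v=uf=\sum_{i=0}^{m-1}x^iv_i(x^m)$. Each $v_i$ has degree less than $P$ and vanishes at $1$ and at $\eta$, so a nonzero $v_i$ has at least three terms. Hence there are at least $3m$ times $t$ with $(v[t],\dots,v[t-m+1])\neq0$. For each of them, the coefficient $\sum_{i=0}^{m-1}v[t-i]\mu_j^i$ of $x^t$ in $vh_j$ is nonzero for more than $n-m$ values of $j$. So this codeword has weight larger than $3m(n-m)$. Therefore
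$$\lambda_1(\Cc)\geq mP\geq\frac{m^2n}2\geq\frac1{18}\,\delta(d_1(\Cc)-1).$$
For $r\leq n$, the direct sum with $\F_q[x]^{r-1}$ is a noncatastrophic code with $\lambda_r\geq\delta(d_r-1)/24$.
\end{example}

Two gaps remain. We do not know the exact power of the logarithm which separates Theorem~\ref{theorem:main} from Theorem~\ref{theorem:lower}. In addition, the bound of Theorem~\ref{theorem:uniform} has a large exponent, and its term $r$ dominates when $r$ is much larger than $q^{\delta}$. We have no example in which this term is needed.

\begin{question}
Is $\lambda_r(\Cc)=O(\delta q^{\delta-1})$ for all codes of degree $\delta\geq1$ and all $r$, with an absolute implied constant?
\end{question}

By Corollary~\ref{corollary:main}, this holds whenever $n(\delta_1+1)=O(q^{\delta-1})$. By Theorem~\ref{theorem:lower}, such a bound would be optimal up to a power of $\log\delta$.

\end{document}
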